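\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\hfill\rule{2mm}{2mm}\end{trivlist}}

\newcommand{\Ecard}{E_{\mathrm{card}}}
\newcommand{\Eprim}{E_{\mathrm{prim}}}
\newcommand{\Efirst}{E_{\mathrm{first}}}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\T}{\mathcal{T}}
\newcommand{\flog}[1]{\lfloor\log_2 #1\rfloor}
\newcommand{\xv}{\vec{x}}
\newcommand{\yv}{\vec{y}}

\begin{document}

\title{Exact arities of completeness under finitary reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Ng proved that equality of $\Sigma^0_{m+1}$ sets is complete among
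$\Pi^0_{m+2}$ equivalence relations under finitary reducibility. We show that, at
every level of the hyperarithmetical and analytical hierarchies, an equivalence
relation is finitarily complete exactly when it is complete as a set and its square
is finitarily reducible to it. We then determine how many factors are needed at
arity $n$. For cardinalities of c.e.\ sets the exact number is $\flog{n}$, where the
construction of Miller and Ng uses $\binom n2$. The same logarithm governs every
$\bP_\gamma$ isomorphism problem with countably many isomorphism types: it is complete
under continuous $n$-ary reductions if and only if its space of types survives
$\flog{n}$ Cantor--Bendixson derivatives. In particular, $4$-ary completeness implies
$7$-ary completeness for such problems. For Borel classes with uncountably many types
we show that this law fails, and we give a different exact criterion.
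\end{abstract}

\section{Introduction}

A classification problem can be difficult in two senses. It may be hard to decide
whether two given objects are equivalent, and the objects may be flexible enough to
imitate other classification problems. Many-one reducibility, applied to equivalence
relations as sets of pairs, measures the first kind of difficulty. The second is
measured by computable reducibility, where $E\leq_c F$ means that some computable $g$
satisfies $x\,E\,y\iff g(x)\,F\,g(y)$ for all $x$ and $y$; see \cite{CHM12}. Miller and Ng
\cite{MN16} placed a scale of reducibilities between these two.

\begin{defn}
Let $E$ and $F$ be equivalence relations on $\omega$. We write $E\leq_c^n F$ if some
computable map $\xv\mapsto\yv$ from $\omega^n$ to $\omega^n$ satisfies
$$ x_i\,E\,x_j\iff y_i\,F\,y_j\qquad\text{for all }i,j<n.$$
Such a map is an \emph{$n$-ary reduction}. If there are $n$-ary reductions for all $n$,
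uniformly in $n$, then $E$ is \emph{finitarily reducible} to $F$, written
$E\leq_c^{<\omega}F$.
\end{defn}

Ianovski, Miller, Ng and Nies \cite{IMNN14} had shown that no equivalence relation is
$\Pi^0_{m+2}$-complete under $\leq_c$. The main theorem of \cite{MN16} is that equality
of $\emptyset^{(m)}$-c.e.\ sets is nevertheless $\Pi^0_{m+2}$-complete under
$\leq_c^{<\omega}$. At arity $n$ the proof builds sets with $\binom n2$ columns, each an
initial segment of $\omega$, so it really compares $\binom n2$ cardinalities. The same
paper shows that one cardinality is enough at arity $3$ but not at arity $4$, and
separates the other arities by relations designed for the purpose. Miller \cite{M20}
later carried these reducibilities to Cantor space, together with a countable version.
Ho, Jackson, Lempp, Miller and Schweber \cite{HJLMS25} proved existence and
nonexistence theorems for complete relations in that setting. We claim no novelty for
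the mere existence of a finitarily complete relation at any level. Our question is
\emph{which} relations are complete, and at which arities.

The first answer is Theorem \ref{thm:square}. A relation $F$ is finitarily complete
for its class if and only if it is complete as a set and
$F\times F\leq_c^{<\omega}F$. The theorem of Miller and Ng is the special case in which
$F$ is equality and the second condition is witnessed by the join of two sets.

The proof shows that finite powers of a relation which is complete as a set are
complete at larger and larger arities. Theorem \ref{thm:log} finds the exact rate for
the relation behind the construction of Miller and Ng: \emph{comparing $k$
cardinalities is complete at arity $n$ if and only if $n<2^{k+1}$}. This holds relative
to every oracle, with reductions that use no oracle, and a companion statement covers
the limit levels of the hyperarithmetical hierarchy.

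The powers of two are not special to that example. Theorem \ref{thm:CB} treats every
class of structures with countably many isomorphism types whose isomorphism relation
is $\bP_\gamma$, for any countable $\gamma\geq1$. Topologize the types by $\Sigma_\gamma$
sentences. Then isomorphism is complete at arity $n$ if and only if the $\flog{n}$-th
derivative of this space is nonempty. So the largest arity of completeness, if there is
one, is among $1,3,7,15,\ldots$. One would like to drop the countability hypothesis,
but Proposition \ref{prop:fibres} shows that without it every arity occurs. For
arbitrary Borel classes, Theorem \ref{thm:path} gives another exact criterion: it is
necessary and sufficient to control the $n-1$ comparisons between consecutive entries
of a tuple.

Altogether, if $F$ is complete as a set, then the following numbers of copies of $F$
suffice for completeness at arity $n$, and none of the three bounds can be lowered.
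\begin{center}
\begin{tabular}{l|c}
$F$ & copies\\ \hline
any equivalence relation & $2^{n-1}-1$\\
isomorphism on a Borel class & $n-1$\\
isomorphism with countably many types & $\flog{n}$
\end{tabular}
\end{center}

Section \ref{sec:background} fixes notation. Section \ref{sec:products} deals with
relations on $\omega$ and is entirely effective. Section \ref{sec:iso} deals with
isomorphism problems and contains the last two rows of the table. The reductions there
are continuous, so they yield computable reductions only for structures computable in a
sufficiently strong oracle. We close with some questions.

\section{Background in Finitary Reducibility}
\label{sec:background}

We identify $n$ with $\{0,\ldots,n-1\}$ and assume $n\geq2$. The letter $\Gamma$ stands
for one of the classes $\Sigma^0_\alpha$, $\Pi^0_\alpha$ (with $\alpha\geq1$ computable),
$\Sigma^1_m$, $\Pi^1_m$ (with $m\geq1$), or a relativization of one of them. Each is
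closed under computable preimages, finite unions and intersections, and bounded
quantifiers. We index the hyperarithmetical hierarchy as in \cite{AK00}. Thus every
level $\Pi^0_\alpha$, including the limit levels, is $\Pi^0_1(D)$ for an appropriate
iterated jump $D$ of $\emptyset$, and $\Pi^0_{m+2}=\Pi^0_2(\emptyset^{(m)})$.

An equivalence relation $F\in\Gamma$ is \emph{complete as a set} if every set in
$\Gamma$ is many-one reducible to it. It is \emph{$\Gamma$-complete under $\leq_c^n$} if
$R\leq_c^nF$ for every equivalence relation $R\in\Gamma$, and likewise for
$\leq_c^{<\omega}$. Reductions on $\omega$ never use an oracle, even when $\Gamma$ does.

Products of equivalence relations are defined coordinatewise, and $F^{\times k}$ is the
product of $k$ copies of $F$. Each $\leq_c^n$ is transitive, is preserved by products,
and implies $\leq_c^{n'}$ for $n'\leq n$. In diagonal arguments, the \emph{$e$-th block
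of length $n$} is the tuple $(en,\ldots,en+n-1)$, and $\varphi_e$ is read as a partial
map on $n$-tuples.

\begin{defn}
For $D\subseteq\omega$, let $p^D_0,p^D_1,\ldots$ be the standard list of the unary
functions primitive recursive in $D$. Let $\mu^D_i$ be the least $t$ with
$p_i^D(t)\neq0$, or $\infty$ if there is none. Define
\begin{align*}
i\,E^D_=\,j&\iff W_i^D=W_j^D, & i\,\Ecard^D\,j&\iff |W_i^D|=|W_j^D|,\\
i\,\Eprim^D\,j&\iff p_i^D=p_j^D, & i\,\Efirst^D\,j&\iff \mu_i^D=\mu_j^D.
\end{align*}
\end{defn}

The first two relations are $\Pi^0_2(D)$ and the last two are $\Pi^0_1(D)$. All four
are complete as sets. Replacing each of $k$ sets by the initial segment of $\omega$ of
the same size, and using these segments as columns, shows that
$(\Ecard^D)^{\times k}\leq_cE^D_=$ uniformly in $k$.

\section{Finitary Completeness from Products}
\label{sec:products}

\subsection{Arbitrary equivalence relations}

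The obstacle in building an $n$-ary reduction is that a coordinate which compares two
of the inputs must also be assigned a value for all the others. It disappears if each
coordinate is responsible for a division of all the inputs into two parts.

\begin{thm}
\label{thm:square}
Let $F\in\Gamma$ be an equivalence relation.
\begin{enumerate}
\item If $F$ is complete as a set, then $F^{\times(2^{n-1}-1)}$ is $\Gamma$-complete
under $\leq_c^n$.
\item $F$ is $\Gamma$-complete under $\leq_c^n$ if and only if $F$ is complete as a set
and $F\times F\leq_c^nF$. The same holds with $\leq_c^{<\omega}$ in place of $\leq_c^n$.
\end{enumerate}
\end{thm}
\begin{pf}
Let $R\in\Gamma$ be an equivalence relation. For $\xv\in\omega^n$ and $S\subseteq n$,
say that $S$ is \emph{crossed} if $x_i\,R\,x_j$ for some $i\in S$ and $j\in n\setminus S$.
This is a $\Gamma$ property of $(n,\xv,S)$, so we can compute numbers $a_S$ and $b_S$
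such that $a_S\,F\,b_S$ if and only if $S$ is crossed. Use one coordinate for each of
the $2^{n-1}-1$ sets $S$ with $0\in S\neq n$. In that coordinate let $y_i$ be $a_S$ if
$i\in S$, and $b_S$ otherwise.

If $x_i\,R\,x_j$, then every $S$ separating $i$ from $j$ is crossed, so $y_i$ and $y_j$
are equivalent in every coordinate. If not, let $S$ be whichever of
$\{l:x_l\,R\,x_i\}$ and its complement contains $0$. This $S$ separates $i$ from $j$
and is not crossed, so $y_i$ and $y_j$ are inequivalent in coordinate $S$. This proves
(1), uniformly in $n$.

Iterating a reduction of $F\times F$ to $F$ gives reductions of the same arity from
$F^{\times N}$ to $F$, uniformly in $N$. With (1), this proves sufficiency in (2). For
necessity, note that $F\times F\in\Gamma$. Also, for $C\in\Gamma$, let $F_C$ be the
equivalence relation whose only classes with more than one element are the pairs
$\{2x,2x+1\}$ with $x\in C$. Then $F_C\in\Gamma$, and a binary reduction of $F_C$ to $F$
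gives $C\leq_mF$.
\end{pf}

\begin{cor}
\label{cor:MN}
For every $D$, the relation $E^D_=$ is $\Pi^0_2(D)$-complete and $\Eprim^D$ is
$\Pi^0_1(D)$-complete under $\leq_c^{<\omega}$.
\end{cor}
\begin{pf}
Take joins of sets in the first case and pair the values of functions in the second.
\end{pf}

The first statement is the main theorem of \cite{MN16}. The finitary
$\Pi^0_4$-completeness of $E_3^{ce}$ (almost equality in every column), also proved
there, follows in the same way by interleaving columns.

\begin{prop}
\label{prop:exp}
Suppose $\Gamma\supseteq\Sigma^0_1$, and let $C$ be a $\Gamma$-complete set. Then $F_C$
is complete as a set, but $F_C^{\times N}$ is not $\Gamma$-complete under $\leq_c^n$ for
any $N<2^{n-1}-1$.
\end{prop}
\begin{pf}
We build a c.e.\ equivalence relation $R$ which never relates different blocks of
length $n$. The $e$-th block consists of singletons until $\varphi_e$ converges on it,
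say to $\yv$ with $y_i=(y_i^c)_{c<N}$. If for some $c$ the numbers
$\lfloor y_i^c/2\rfloor$, $i<n$, are not all equal, make the block one class. This
defeats $\varphi_e$.

Otherwise each coordinate $c$ partitions $n$ into at most two parts, according to the
parity of $y_i^c$. Choose a partition of $n$ into two parts which is not among these $N$
partitions, and let it define $R$ on the block. If $\varphi_e$ were a reduction, some
coordinate would contain two $F_C$-inequivalent entries. In that coordinate,
equivalence is equality of parity. Its parity partition would have two parts and would
split neither of the chosen parts, so it would be the chosen partition.
\end{pf}

\subsection{Logarithmically many cardinalities}

For $\Ecard^D$ we can do far better. We devote one coordinate to each scale $m=2^\ell$,
and ask it to tell apart only those classes whose size is about $m$.

\begin{lemma}
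\label{lem:counters}
Let $R$ be a $\Pi^0_2(D)$ equivalence relation. Given $m\geq1$ and $\xv\in\omega^n$,
call $i,j<n$ equivalent if $x_i\,R\,x_j$. From $m$ and $\xv$ we can compute indices of
$D$-c.e.\ sets whose cardinalities $a_0,\ldots,a_{n-1}\leq\infty$ have these properties.
\begin{enumerate}
\item If $i$ and $j$ are equivalent, then $a_i=a_j$.
\item $a_i=\infty$ if and only if the class of $i$ has at least $2m$ elements.
\item If $i$ and $j$ lie in distinct classes, both of size in $[m,2m)$, then
$a_i\neq a_j$.
\end{enumerate}
\end{lemma}
\begin{pf}
That a nonempty $S\subseteq n$ lies within one class is a $\Pi^0_2(D)$ statement, and it
is true of singletons. So there is a $D$-computable sequence $S_0,S_1,\ldots$ of
nonempty subsets of $n$ in which a set occurs infinitely often if and only if it lies
within one class. We keep $n$ nondecreasing counters, initially $0$. The $i$-th set
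consists of the numbers which the $i$-th counter eventually exceeds, so $a_i$ is the
limit of that counter. Stage $s$ is as follows.
\begin{quote}
Let $v$ be the largest value of a counter in $S_s$, and raise all counters in $S_s$ to
$v$. If $|S_s|\geq m$ and at least $2m$ of the $n$ counters now have value $v$, raise
all counters in $S_s$ to one \emph{fresh} value, larger than any used so far.
\end{quote}
Only the enumeration consults $D$. Its index is computable from $m$ and $\xv$.

Let $B$ be a class. At infinitely many stages $S_s=B$, and each such stage leaves the
counters in $B$ equal. This gives (1). If $|B|\geq2m$, each such stage also gives them a
fresh value, so their limit is $\infty$.

Suppose $|B|<2m$. Fix a stage $s_0$ after which every $S_s$ lies within a class. After
$s_0$, values are copied only within classes. Hence the maximum on $B$ grows only when
some counter in $B$ receives a fresh value, and such a value is never held outside $B$.
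If this never happens after $s_0$, the counters in $B$ are bounded. If it does happen,
then the next stage with $S_s=B$ leaves all of $B$ with a common value which was created
in $B$ after $s_0$. Fewer than $2m$ counters ever hold that value, so the counters in
$B$ never move again. This proves (2).

Finally, suppose that two classes $B$ and $B'$ with sizes in $[m,2m)$ had the same
limit, which is finite by (2). At a stage with $S_s=B$, after both have settled, at
least $2m$ counters would hold that value, and $B$ would move again. This proves (3).
\end{pf}

The matching lower bound rests on the next lemma, which extends the four-point argument
of \cite[\S4.1]{MN16} and will be used again in Section \ref{sec:iso}. Let $\nu(i)$ be
the exponent of $2$ in $i>0$.

\begin{lemma}
\label{lem:dyadic}
Let $F$ be an equivalence relation on a set $Y_0$, and let
$Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_r$ be unions of $F$-classes. For $j<r$, let
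$H_j$ be a binary relation such that, for all $y,y'\in Y_j$,
$$ H_j(y,y')\iff y\,F\,y'\text{ and }y\notin Y_{j+1}.$$
Suppose that $y_0,\ldots,y_{2^r-1}\in Y_0$ satisfy
$$ y_{i-1}\,F\,y_i\iff\neg H_{\nu(i)}(y_{i-1},y_i)\qquad(0<i<2^r).$$
Then $Y_r\neq\emptyset$.
\end{lemma}
\begin{pf}
We show by induction on $j\leq r$ that the $y_i$ with $i$ in any one interval
$[t2^j,(t+1)2^j)\subseteq[0,2^r)$ are all equivalent and lie in $Y_j$. This is trivial
for $j=0$. Consider such an interval of length $2^{j+1}$, and let $i$ be the first point
of its second half. Then $\nu(i)=j$ and $y_{i-1},y_i\in Y_j$. If $H_j(y_{i-1},y_i)$
held, the two displays would make these points both equivalent and inequivalent. So it
fails, and $y_{i-1}\,F\,y_i$ by the second display. The first display now gives
$y_{i-1}\in Y_{j+1}$. Thus both halves lie in a single class, contained in $Y_{j+1}$.
\end{pf}

\begin{thm}
\label{thm:log}
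For every $D\subseteq\omega$ and $k\geq1$, the following are equivalent.
\begin{enumerate}
\item $n<2^{k+1}$.
\item $(\Ecard^D)^{\times k}$ is $\Pi^0_2(D)$-complete under $\leq_c^n$.
\item $(\Efirst^D)^{\times k}$ is $\Pi^0_1(D)$-complete under $\leq_c^n$.
\end{enumerate}
When these hold, the reductions are found uniformly in $n$ and $k$.
\end{thm}
\begin{pf}
$(1)\Rightarrow(2)$. Given $R$ and $\xv$, apply Lemma \ref{lem:counters} with $m=2^\ell$
in coordinate $\ell$, for each $\ell<k$. Equivalent indices receive the same $k$
cardinalities. Let $B$ and $B'$ be distinct classes with $|B|\leq|B'|$, and put
$\ell=\flog{|B|}$. Then $2^{\ell+1}\leq|B|+|B'|\leq n$, so $\ell<k$. Coordinate $\ell$
distinguishes $B$ from $B'$, by part (2) of the lemma if $|B'|\geq2^{\ell+1}$, and by
part (3) otherwise.

$(1)\Rightarrow(3)$. Let $R$ be $\Pi^0_1(D)$, and fix $\xv$. Let $Q_s$ be the
equivalence relation on $n$ generated by the pairs $(i,j)$ for which $x_i\,R\,x_j$ is not
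refuted in fewer than $s$ steps. The sequence $(Q_s)$ is primitive recursive in $D$ and
decreasing. It starts at $n\times n$ and is eventually equal to
$\{(i,j):x_i\,R\,x_j\}$. For $\ell<k$, put $b_i^\ell=ns+\min B$, where $s$ is least such
that the $Q_s$-class $B$ of $i$ has fewer than $2^{\ell+1}$ elements. Put
$b_i^\ell=\infty$ if there is no such $s$. The predicate ``$t=b_i^\ell$'' is primitive
recursive in $D$, so we can compute an index $e$ with $\mu_e^D=b_i^\ell$.

If $x_i\,R\,x_j$, then $b_i^\ell=b_j^\ell$ for every $\ell$. Otherwise let $s>0$ be least
such that $Q_s$ separates $i$ from $j$, and let $B$ be their $Q_{s-1}$-class. By
symmetry we may assume that the $Q_s$-class $B'$ of $i$ has $|B'|\leq|B|/2$. Put
$\ell=\flog{|B|}-1$. Then $0\leq\ell<k$ and $|B'|<2^{\ell+1}\leq|B|$. So
$b_i^\ell=ns+\min B'$, which differs from $b_j^\ell$.

Each of (2) and (3) implies (1). In both cases a point of the product has $k$ invariants
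in $\omega\cup\{\infty\}$. For $j\leq k+1$, let $Y_j$ be the set of points with at least
$j$ infinite invariants, so that $Y_{k+1}=\emptyset$. For $j\leq k$, let $H_j(y,y')$ say
that there are $k-j$ coordinates in which $y$ and $y'$ have equal finite invariants.
These satisfy the first hypothesis of Lemma \ref{lem:dyadic}, with $r=k+1$. The relations
$H_j$ are $\Sigma^0_2(D)$ in case (2) and $\Sigma^0_1(D)$ in case (3).

In the $e$-th block $\xv$ of length $2^{k+1}$, link $x_{i-1}$ to $x_i$ unless
$\varphi_e(\xv)$ converges to some $\yv$ with $H_{\nu(i)}(y_{i-1},y_i)$. Let $R$ relate
two numbers when they lie in one block and all the links between them are present.
Then $R$ is an equivalence relation in $\Pi^0_2(D)$ or $\Pi^0_1(D)$, respectively. If
$\varphi_e$ were a $2^{k+1}$-ary reduction of $R$ to the product, then $\varphi_e(\xv)$
would satisfy the second hypothesis of Lemma \ref{lem:dyadic}. This is impossible,
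since $Y_{k+1}=\emptyset$.
\end{pf}

The case $k=1$ of $(1)\Leftrightarrow(2)$ is due to Miller and Ng \cite[\S4.1]{MN16}.
Taking $k=\flog{n}$ proves their main theorem once more, now with the least possible
number of initial segments as columns. Charging a split to its smaller half, as in
$(1)\Rightarrow(3)$, is a device familiar from Hopcroft's algorithm \cite{H71}.

\subsection{Equivalence relations from algebra}

Theorem \ref{thm:log} gives natural problems which separate arbitrarily large arities.
Fix a prime $p$ and distinct primes $q_1,\ldots,q_k$. Let $\Omega$ be a computable copy
of the union of those finite fields of characteristic $p$ whose degree has no prime
factor outside $\{q_1,\ldots,q_k\}$. Let $\Omega_e$ be the subfield generated by $W_e$.
As in \cite[\S4.2]{MN16}, let $F^{AC}_{\cong}$ be isomorphism of computable algebraically
closed fields of characteristic $0$.

\begin{cor}
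The relation $\Omega_i\cong\Omega_j$ is $\Pi^0_2$-complete under $\leq_c^n$ if and only
if $n<2^{k+1}$. The relation $(F^{AC}_{\cong})^{\times k}$ is $\Pi^0_3$-complete under
$\leq_c^n$ if and only if $n<2^{k+1}$.
\end{cor}
\begin{pf}
A complete isomorphism invariant for $\Omega_e$ consists of the $k$ numbers
$\sup\{t:\Omega_e\text{ has a subfield of degree }q_c^t\}$. These can be approximated
from below, and any $k$ values approximated from below can be realized uniformly. So the
first relation is computably bireducible with $(\Ecard^\emptyset)^{\times k}$. The
relation $F^{AC}_{\cong}$ is computably bireducible with $\Ecard^{\emptyset'}$ by
\cite[\S4.2]{MN16}.
\end{pf}

\section{Isomorphism Problems}
\label{sec:iso}

Fix a countable ordinal $\gamma\geq1$ and a nonempty countable relational language with
finitely many sorts. Let $X$ be the Cantor space of structures in which every sort has
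domain $\omega$. Isomorphism is induced by the continuous action on $X$ of a finite power
$G$ of the permutation group of $\omega$. Treating a tuple of structures as one
many-sorted structure, we see that $X^n$ is a space of the same kind, with group $G^n$.

\begin{defn}
A \emph{$\gamma$-class} is a nonempty invariant Borel set $K\subseteq X$ on which
isomorphism is the restriction to $K^2$ of a $\bP_\gamma$ set. It is
\emph{$n$-complete} if every $\bP_\gamma$ equivalence relation $E$ on $2^\omega$ admits a
continuous $f:(2^\omega)^n\to K^n$ with
$$x_i\,E\,x_j\iff f_i(\xv)\cong f_j(\xv)\qquad\text{for all }\xv\text{ and all }i,j<n.$$
\end{defn}

Powers of a $\gamma$-class are $\gamma$-classes. Proposition \ref{prop:cone} will
translate $n$-completeness into a statement about $\leq_c^n$.

We use the following standard facts; see \cite{K95,V74}. For Borel $A\subseteq X$, the
\emph{Vaught transform}
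$$A^\triangle=\{y:gy\in A\text{ for a nonmeager set of }g\in G\}$$
is invariant, and is $\bS_\gamma$ if $A$ is. The transform commutes with countable
unions. The invariant $\bS_\gamma$ sets are those defined by $\Sigma_\gamma$ sentences of
$L_{\omega_1\omega}$. In Cantor space, finitely many $\bS_\gamma$ sets can be shrunk to
pairwise disjoint $\bS_\gamma$ sets with the same union (the \emph{reduction property}).
Finally, there are $\bP_\gamma$ sets $U_0,U_1,\ldots\subseteq2^\omega\times2^\omega$ such
that every sequence of $\bP_\gamma$ subsets of $2^\omega$ is the sequence of sections
$(U_i)_u$ at a single point $u$.

\subsection{Fixed points}

An \emph{$n$-pattern} on a space $Z$ is a map $P$ from $Z$ to the equivalence relations
on $n$ such that each set $\{w:(i,j)\in P(w)\}$ is $\bP_\gamma$. For $\yv\in X^n$, let
$\pi(\yv)=\{(i,j):y_i\cong y_j\}$. A \emph{fixed point} of an $n$-pattern $P$ on $X^n$ is
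a tuple $\yv$ with $P(\yv)=\pi(\yv)$.

Let $P_0(u,v)$ be the equivalence relation on $n$ generated by the pairs $(i,j)$ with
$(u,v)\in U_{ni+j}$. Since $\bP_\gamma$ is closed under finite unions and intersections,
$P_0$ is an $n$-pattern. Every $n$-pattern on $2^\omega$ equals $P_0(u,\cdot)$ for some
$u$. The next lemma is a version of Wadge's game argument.

\begin{lemma}
\label{lem:fixed}
For a $\gamma$-class $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is $n$-complete.
\item Every $n$-pattern on $2^\omega$ equals $\pi\circ f$ for some continuous
$f:2^\omega\to K^n$.
\item Every $n$-pattern on $X^n$ has a fixed point in $K^n$.
\end{enumerate}
\end{lemma}
\begin{pf}
For $(1)\Rightarrow(2)$, given $P$, apply (1) to the relation on the Cantor space
$2^\omega\times n$ which holds of $(w,i)$ and $(w',j)$ when $w=w'$ and $(i,j)\in P(w)$.
For $(2)\Rightarrow(1)$, note that $\xv\mapsto\{(i,j):x_i\,E\,x_j\}$ is an $n$-pattern on
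the Cantor space $(2^\omega)^n$.

Assume (2), and take $f$ with $\pi(f(u))=P_0(u,u)$ for all $u$. Given an $n$-pattern $P$
on $X^n$, choose $u$ with $P_0(u,\cdot)=P\circ f$. Then $f(u)$ is a fixed point of $P$.

Assume (3), and let $P$ be an $n$-pattern on $2^\omega$. Players I and II alternately
play the bits of $w\in2^\omega$ and of $\yv\in X^n$. Player II wins if $\yv\in K^n$ and
$\pi(\yv)=P(w)$. The game is Borel, hence determined \cite{Ma75}. A winning strategy for
I would give a continuous $h:X^n\to2^\omega$ such that $P\circ h$ has no fixed point in
$K^n$. So II has a winning strategy, and it gives the required $f$.
\end{pf}

In particular, $2$-completeness says that isomorphism on $K$ is complete as a set. For
equivalence relations on $n$, write $Q'\lessdot Q$ if $Q'$ is obtained by splitting one
class of $Q$ into two.

\begin{lemma}
\label{lem:split}
Let $P$ be an $n$-pattern on $X^n$ with no fixed point in $K^n$. For each equivalence
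relation $Q$ on $n$, put
$$A_Q=\{\yv:P(\yv)\subseteq Q\}^\triangle,$$
the transform being taken for $G^n$. Then $A_Q$ is an invariant $\bS_\gamma$ set, and
$A_{n\times n}=X^n$. If $\yv\in K^n\cap A_Q$ and $\pi(\yv)=Q$, then $\yv\in A_{Q'}$ for
some $Q'\lessdot Q$.
\end{lemma}
\begin{pf}
Only the last assertion needs proof. For a nonmeager set of $g\in G^n$ we have
$P(g\yv)\subseteq Q$. The inclusion is proper, because $\pi(g\yv)=Q$ and $g\yv$ is not a
fixed point. So for each such $g$ there is a $Q'\lessdot Q$ with $P(g\yv)\subseteq Q'$.
One of the finitely many $Q'$ serves for a nonmeager set of $g$.
\end{pf}

\subsection{Classes with countably many types}

In this subsection $K$ is a $\gamma$-class whose set $\T$ of isomorphism types is
countable. Call a subset of $\T$ \emph{open} if it is defined within $K$ by an invariant
$\bS_\gamma$ set, that is, by a $\Sigma_\gamma$ sentence. Since $\T$ is countable, this
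is a topology. Points are closed: the complement in $K$ of an isomorphism class is
$A\cap K$ for some $\bS_\gamma$ set $A$, and then it is also $A^\triangle\cap K$. Put
$\T^{(0)}=\T$, and obtain $\T^{(j+1)}$ by deleting the isolated points of $\T^{(j)}$.

Countability is what makes the next lemma true. The preorder in its proof is a
topological form of the back-and-forth relations of \cite{AK00}.

\begin{lemma}
\label{lem:product}
If $A\subseteq X^n$ is $\bS_\gamma$, then the types of the tuples in
$A^\triangle\cap K^n$ form an open set in the product topology of $\T^n$.
\end{lemma}
\begin{pf}
If $\gamma=1$, then $A$ is a countable union of open rectangles, and the transform of an
open rectangle is the product of the transforms of its sides. So let $\gamma>1$. Since
the transform commutes with countable unions, we may assume that $A$ is $\bP_\beta$, with
$1\leq\beta<\gamma$.

Fix a representative of each type, and a countable basis of nonempty open sets for $G$.
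A \emph{condition on $y$} is a pair $p=(y,V)$, where $y$ is a representative and $V$ is
basic. It \emph{forces} a Borel set $C\subseteq X$ if $gy\in C$ for comeager many
$g\in V$. Tuples of conditions force subsets of $X^n$ in the same way, using the product
of their open sets. By the Baire property, a representative lies in $C^\triangle$ if and
only if some condition on it forces $C$, and likewise for tuples.

Write $p\preceq q$ if $q$ forces every $\bP_\beta$ subset of $X$ which $p$ forces. There
are only countably many conditions. Intersecting one counterexample for each $q$ with
$p\not\preceq q$, we obtain a $\bP_\beta$ set $C_p$ such that $p$ forces $C_p$, and
$p\preceq q$ for every $q$ forcing $C_p$.

Let $\yv\in A^\triangle$ be a tuple of representatives, and let $(p_0,\ldots,p_{n-1})$
be conditions on its entries which force $A$. Then $C_{p_i}^\triangle$ defines an open
neighborhood of the type of $y_i$. Take any representatives $y_i'\in C_{p_i}^\triangle$,
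and conditions $q_i$ on them forcing $C_{p_i}$. Thus $p_i\preceq q_i$.

We replace $p_i$ by $q_i$, one coordinate at a time. By the Kuratowski--Ulam theorem,
for comeager many choices of the group elements in the other coordinates, $p_i$ forces
the resulting section of $A$. That section is $\bP_\beta$, so $q_i$ forces it too. By
Kuratowski--Ulam again, the new tuple of conditions forces $A$. In the end
$(q_0,\ldots,q_{n-1})$ forces $A$, so $(y_0',\ldots,y_{n-1}')\in A^\triangle$.
\end{pf}

\begin{thm}
\label{thm:CB}
Let $K$ be a $\gamma$-class with countably many isomorphism types. Then $K$ is
$n$-complete if and only if $\T^{(\flog{n})}\neq\emptyset$.
\end{thm}
\begin{pf}
Put $r=\flog{n}$. Suppose first that $K$ is $n$-complete, and hence $2^r$-complete. Let
$Y_j$ be the set of members of $K$ with type in $\T^{(j)}$. For each isolated point $z$
of $\T^{(j)}$, choose an invariant $\bS_\gamma$ set $V_z$ isolating it there, and put
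$H_j=\bigcup_zV_z\times V_z$. This $\bS_\gamma$ relation satisfies the first hypothesis
of Lemma \ref{lem:dyadic}. Let $P(\yv)$ be the equivalence relation on $2^r$ generated by
the pairs $(i-1,i)$ with $\neg H_{\nu(i)}(y_{i-1},y_i)$. By Lemma \ref{lem:fixed}, this
pattern has a fixed point in $K^{2^r}$. The fixed point satisfies the second hypothesis
of Lemma \ref{lem:dyadic}, so $\T^{(r)}\neq\emptyset$.

Conversely, suppose that $\T^{(r)}\neq\emptyset$ and that some $n$-pattern has no fixed
point in $K^n$. Take the sets $A_Q$ of Lemma \ref{lem:split}. Call $\yv\in K^n$
\emph{good} if $\yv\in A_{\pi(\yv)}$ and, for each class $B$ of $\pi(\yv)$, the common
type of the $y_i$ with $i\in B$ lies in $\T^{(\flog{|B|})}$. A constant tuple with type
in $\T^{(r)}$ is good. Choose a good $\yv$ for which $Q=\pi(\yv)$ has as many classes as
possible.

By Lemma \ref{lem:split}, $\yv\in A_{Q'}$ for some $Q'\lessdot Q$. Say $Q'$ splits $B$
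into $B_1$ and $B_2$, with $|B_2|\leq|B_1|$. Let $z$ be the type on $B$, and put
$\ell=\flog{|B|}\geq1$. By Lemma \ref{lem:product}, $z$ has a neighborhood $N$ such that
the tuple stays in $A_{Q'}$ when all its entries in $B_2$ are replaced by a structure
with type in $N$. Since points are closed, we may assume that $N$ omits the other types
occurring in $\yv$. As $z\in\T^{(\ell)}$, there is a $z'\neq z$ in
$N\cap\T^{(\ell-1)}$. Replace the entries in $B_2$ by a structure of type $z'$, obtaining
$\yv\,'\in A_{Q'}$ with $\pi(\yv\,')=Q'$. Since $\flog{|B_2|}\leq\ell-1$, this tuple is
good, contrary to the choice of $\yv$. So $K$ is $n$-complete, by Lemma \ref{lem:fixed}.
\end{pf}

\begin{cor}
\label{cor:law}
Let $K$ be a $\gamma$-class with countably many isomorphism types.
\begin{enumerate}
\item If $K$ is $2^r$-complete, then it is $(2^{r+1}-1)$-complete.
\item $K$ is $n$-complete for all $n$ if and only if $\T^{(r)}\neq\emptyset$ for all
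finite $r$.
\item If $K$ is $2$-complete, then $K^k$ is $n$-complete whenever $k\geq\flog{n}$. If
moreover $\T^{(2)}=\emptyset$, then $K^k$ is not $n$-complete for any smaller $k$.
\end{enumerate}
\end{cor}
\begin{pf}
Parts (1) and (2) are immediate. By Lemma \ref{lem:product}, the space of types of $K^k$
is $\T^k$ with the product topology. Let $Z_j$ be the set of its points having at least
$j$ coordinates in $\T^{(1)}$. Varying one such coordinate shows that every point of
$Z_{j+1}$ is a limit of other points of $Z_j$. So the $j$-th derivative of $\T^k$
contains $Z_j$. If $K$ is $2$-complete, then $\T^{(1)}\neq\emptyset$, and so
$Z_k\neq\emptyset$. If $\T^{(2)}=\emptyset$, then each point of $Z_j\setminus Z_{j+1}$ is
isolated in $Z_j$. In that case the $j$-th derivative equals $Z_j$, which is empty for
$j>k$. Now apply Theorem \ref{thm:CB}.
\end{pf}

Miller and Ng \cite[\S4.2]{MN16} conjectured that their result on algebraically closed
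fields extends to strongly minimal theories in which independence is $\Pi^0_1$ and all
countable models have computable copies. Here is a boldface form of that conjecture.

\begin{cor}
\label{cor:sm}
Let $T$ be a countable strongly minimal theory which is not $\aleph_0$-categorical.
Suppose that algebraic independence of $d$-tuples is defined by an infinitary $\Pi_1$
formula for each $d$. Then the countable models of $T$ form a $3$-class with
$|\T^{(1)}|=1$. This class is $3$-complete and not $4$-complete.
\end{cor}
\begin{pf}
The countable models are classified by dimension. Up to isomorphism they form an
elementary chain $M_0\prec M_1\prec\cdots$ of finite-dimensional models, together with
its union $M_\omega$ \cite{BL71}. Having dimension at least $d$ is $\Sigma_2$. So
isomorphism is $\bP_3$, and each $M_t$ with $t<\omega$ is isolated. A $\Sigma_3$ sentence
true in $M_\omega$ is witnessed by a tuple satisfying a $\Pi_2$ formula, and that tuple
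lies in almost every $M_t$. Infinitary $\Sigma_1$ formulas are absolute between $M_t$ and
$M_\omega$, so the $\Pi_2$ formula holds in each such $M_t$. Thus $M_\omega$ is not
isolated.
\end{pf}

Algebraically closed fields of characteristic $0$ are an example. Their powers show that
the bound in Corollary \ref{cor:law}(3) is attained, and that every number $2^{k+1}-1$
with $k\geq1$ is the largest arity of some class with countably many types.

\subsection{Arbitrary Borel classes}

We now drop the countability hypothesis. Lemma \ref{lem:product} is lost, but the
symmetry among isomorphic entries of a tuple still reduces the $\binom n2$ comparisons,
with their transitivity constraints, to $n-1$ unconstrained ones.

\begin{thm}
\label{thm:path}
A $\gamma$-class $K$ is $n$-complete if and only if, for all $\bP_\gamma$ sets
$C_1,\ldots,C_{n-1}\subseteq2^\omega$, there is a continuous $f:2^\omega\to K^n$ with
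$$f_{i-1}(w)\cong f_i(w)\iff w\in C_i\qquad(0<i<n).$$
\end{thm}
\begin{pf}
For necessity, apply Lemma \ref{lem:fixed}(2) to the pattern generated by the pairs
$(i-1,i)$ with $w\in C_i$. Now assume the stated condition. It implies:
\begin{itemize}
\item[$(*)$] for all $\bP_\gamma$ sets $C_1,\ldots,C_{n-1}\subseteq X^n$, some
$\yv\in K^n$ satisfies $y_{i-1}\cong y_i\iff\yv\in C_i$ for $0<i<n$.
\end{itemize}
Indeed, take $f$ for the sets $\{u:(u,u)\in U_i\}$, choose $u$ with
$(U_i)_u=f^{-1}(C_i)$ for $0<i<n$, and put $\yv=f(u)$.

Suppose that $K$ is not $n$-complete, and take sets $A_Q$ from Lemmas \ref{lem:fixed} and
\ref{lem:split}. For a permutation $\sigma$ of $n$, write
$\yv^{\,\sigma}=(y_{\sigma(i)})_{i<n}$ and $Q^\sigma=\{(i,j):(\sigma(i),\sigma(j))\in Q\}$.
Put
$$B_Q=\{\yv:\yv^{\,\sigma}\in A_{Q^\sigma}\text{ for some }\sigma\}.$$
This set is $\bS_\gamma$ and $G^n$-invariant, and $\yv\in B_Q$ if and only if
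$\yv^{\,\tau}\in B_{Q^\tau}$, for any permutation $\tau$. Call $Q$ \emph{convex} if its
classes are intervals. We claim:
\begin{itemize}
\item[$(**)$] if $\yv\in K^n\cap B_Q$ and $\pi(\yv)=Q$ is convex, then $\yv\in B_{Q'}$
for some convex $Q'\lessdot Q$.
\end{itemize}
Lemma \ref{lem:split}, applied to a suitable $\yv^{\,\sigma}$, gives $\yv\in B_{Q''}$ for
some $Q''\lessdot Q$. Choose $\tau$, permuting only the class which is split, so that
$Q'=(Q'')^\tau$ is convex. Then $Q'\lessdot Q$ and $\yv^{\,\tau}\in B_{Q'}$. Each entry
of $\yv^{\,\tau}$ is isomorphic to the corresponding entry of $\yv$, so $\yv\in B_{Q'}$.
This proves $(**)$.

Let $N_Q$ be a $\bS_\gamma$ set which agrees on $K^n$ with
$\{\yv:\pi(\yv)\subseteq Q\}$. Consider the finite tree of sequences
$t=(Q_0,\ldots,Q_r)$ of convex relations with $Q_0=n\times n$ and
$Q_{l+1}\lessdot Q_l$. We assign a $\bS_\gamma$ set $V_t$ to each node, starting with
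$X^n$ at the root. If $t$ ends in $Q$, apply the reduction property to the sets
$$V_t\cap N_Q\cap B_{Q'}\qquad(Q'\lessdot Q\text{ convex}),$$
and assign the resulting disjoint sets to the children of $t$. For each $\yv$, the nodes
$t$ with $\yv\in V_t$ form a chain. Let $Q(\yv)$ be the last entry of the longest one,
and put $C_i=\{\yv:(i-1,i)\in Q(\yv)\}$. The complement of $C_i$ is the union of the
$V_t$ whose last entry separates $i-1$ from $i$, so $C_i$ is $\bP_\gamma$.

Take $\yv$ from $(*)$. Let $t=(Q_0,\ldots,Q_r)$ be the longest node with $\yv\in V_t$,
and put $Q=Q_r$. Then $\yv\in B_Q$. The relations $\pi(\yv)$ and $Q$ agree on consecutive
pairs, and $Q$ is convex, so $Q\subseteq\pi(\yv)$. If $r=0$, this gives $\pi(\yv)=Q$. If
$r>0$, then $\yv\in N_{Q_{r-1}}$, so $Q\subseteq\pi(\yv)\subseteq Q_{r-1}$. The second
inclusion is proper, since $Q_{r-1}\setminus Q$ contains a consecutive pair. As
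$Q\lessdot Q_{r-1}$, we again have $\pi(\yv)=Q$. By $(**)$, $\yv$ lies in
$V_t\cap N_Q\cap B_{Q'}$ for some convex $Q'\lessdot Q$. It therefore lies in the set
assigned to some child of $t$, a contradiction.
\end{pf}

\begin{cor}
\label{cor:linear}
If a $\gamma$-class $K$ is $2$-complete, then $K^{n-1}$ is $n$-complete.
\end{cor}
\begin{pf}
Given $C_1,\ldots,C_{n-1}$, choose continuous $a_i,b_i:2^\omega\to K$ such that
$a_i(w)\cong b_i(w)$ if and only if $w\in C_i$. Put
$f_i=(b_1,\ldots,b_i,a_{i+1},\ldots,a_{n-1})$. Then $f_{i-1}$ and $f_i$ differ only in
coordinate $i$, and Theorem \ref{thm:path} applies.
\end{pf}

The next result shows that Corollary \ref{cor:linear} is optimal, and that countability
cannot be removed from Corollary \ref{cor:law}(1) or (3), nor therefore from Theorem
\ref{thm:CB}. It adapts the pigeonhole construction of \cite[\S4.3]{MN16} to isomorphism.

\begin{prop}
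\label{prop:fibres}
Let $\gamma\geq2$ be a level at which a $2$-complete $\gamma$-class exists; for instance,
$\gamma=3$. For each $m\geq2$ there is a $\gamma$-class $L_m$ which is $m$-complete but
not $(m+1)$-complete. Moreover, $L_2^k$ is $n$-complete if and only if $k\geq n-1$.
\end{prop}
\begin{pf}
By Corollary \ref{cor:linear} there is an $m$-complete $\gamma$-class $K$. View the
universal $m$-pattern $P_0$ as a pattern on $2^\omega$, and write it as $\pi\circ f$ with
$f:2^\omega\to K^m$ continuous. Add to the language a new sort with unary predicates
$R_0,R_1,\ldots$. The \emph{label} of a structure is the real $w$ recording which $R_t$
hold of the element $0$ of that sort. Let $L_m$ consist of the structures in which each
$R_t$ holds everywhere or nowhere on the new sort, and whose remaining part is isomorphic
to $f_i(w)$ for some $i<m$, where $w$ is the label. This class is Borel. Two members are
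isomorphic exactly when their labels are equal and their remaining parts are isomorphic,
so $L_m$ is a $\gamma$-class. Attaching the label $w$ to each $f_i(w)$ realizes $P_0$ in
$L_m$, so $L_m$ is $m$-complete.

Each label is carried by at most $m$ types. Define an $(m+1)$-pattern which is the full
relation when the labels of the entries are not all equal, and equality otherwise. This
is a pattern because open sets are $\bP_\gamma$. It has no fixed point in $L_m^{m+1}$,
so $L_m$ is not $(m+1)$-complete.

By Corollary \ref{cor:linear}, it remains to show that $L_2^k$ is not $n$-complete when
$k\leq n-2$. Write $y_i=(y_i^c)_{c<k}$. Let $O$ be the open set of tuples $\yv$ for
which, in some coordinate $c$, the labels of $y_0^c,\ldots,y_{n-1}^c$ are not all equal.
For $u\leq n-2$, say that coordinate $c$ \emph{cuts at $u$} if $y_u^c\not\cong y_j^c$ for
all $j>u$. We read non-isomorphism here as a fixed $\bS_\gamma$ relation which is correct
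on $L_2$. For $i<j$, put $(i,j)$ and $(j,i)$ in $P(\yv)$ if $\yv\in O$, or if there is a
$u<i$ at which no coordinate cuts. With the diagonal added, this is an $n$-pattern.

Suppose that $\yv\in(L_2^k)^n$ is a fixed point. Then $\yv\notin O$, so each coordinate
contains at most two types. A coordinate which cuts at $u$ therefore has all its later
entries isomorphic, and so each coordinate cuts at no more than one place. Since
$k\leq n-2$, there is a least $u\leq n-2$ at which no coordinate cuts. From
$\pi(\yv)=P(\yv)$ we get $y_u\not\cong y_{u+1}\cong\cdots\cong y_{n-1}$. But then some
coordinate does cut at $u$, a contradiction.
\end{pf}

Finally we return to $\omega$. Some oracle is unavoidable in the following statement,
since a $\gamma$-class need not have any computable member.

\begin{prop}
\label{prop:cone}
Let $K$ be a $\gamma$-class. For all $D$ in some cone of Turing degrees and all $n$, the
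class $K$ is $n$-complete if and only if every $\Pi^0_\gamma(D)$ equivalence relation on
$\omega$ has a computable $n$-ary reduction to isomorphism on the indices of
$D$-computable members of $K$.
\end{prop}
\begin{pf}
A countable intersection of cones contains a cone, so fix $n$. Choose $D_0$ computing a
presentation of $\gamma$. Fix a $\Pi^0_\gamma(D_0)$ set $V$ whose sections
$V_{e,D}\subseteq\omega^2$, for $e\in\omega$, list the $\Pi^0_\gamma(D)$ relations
whenever $D\geq_TD_0$.

Suppose that $K$ is $n$-complete. To the real $0^{\langle e,\xv\rangle}1D$ assign the
equivalence relation generated by $\{(i,j):(x_i,x_j)\in V_{e,D}\}$, and to $0^\omega$
assign $n\times n$. This pattern is $\pi\circ f$ for some continuous
$f:2^\omega\to K^n$. If $D$ computes $D_0$ and a code for $f$, then the $s$-$m$-$n$
theorem produces $D$-indices for the entries of $f(0^{\langle e,\xv\rangle}1D)$,
computably in $e$ and $\xv$. These give the required reductions.

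Otherwise, take an $n$-pattern $P$ with no fixed point in $K^n$, and let $D\geq_TD_0$ be
strong enough to make $P$ a $\Pi^0_\gamma(D)$ pattern. Substituting computations for the
atomic facts in its definition gives a $\Pi^0_\gamma(D)$ set of triples $(e,i,j)$ with
the following property. Whenever $\varphi_e$ maps the $e$-th block of length $n$ to
$D$-indices of structures $\yv$, the set contains $(e,i,j)$ exactly when
$(i,j)\in P(\yv)$. Let $R$ be the equivalence relation generated by these pairs, the
triples $(e,i,j)$ acting on the $e$-th block. Then $R$ is $\Pi^0_\gamma(D)$, and no
$\varphi_e$ is an $n$-ary reduction of $R$ to isomorphism on $K$.
\end{pf}

\section{Questions}

The proofs of sufficiency in Theorems \ref{thm:CB} and \ref{thm:path} go through
determinacy, and they do not identify a useful base for the cone in Proposition
\ref{prop:cone}. Theorem \ref{thm:log} shows that in the basic examples no extra oracle
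is needed. Which effectiveness conditions on the types and their back-and-forth
relations make Theorem \ref{thm:CB} hold outright for computable structures? An answer
might also settle the unrelativized conjecture of Miller and Ng on strongly minimal
theories, which Corollary \ref{cor:sm} leaves open.

The classes $L_m$ were built to violate the law of Corollary \ref{cor:law}(1). Can the
countable models of a complete first-order theory violate it? In particular, is there
such a theory whose isomorphism problem is $\bP_\gamma$ and complete as a set, but not
$3$-complete? By Theorem \ref{thm:CB}, it would have uncountably many countable models.

\end{document}
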